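\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\Pic}{{\rm Pic}\,}

\title[Pointless quartic surfaces]{Smooth quartic surfaces without rational points over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth quartic surface over a finite field with at least $9$ elements has a rational point, and that over each smaller field there is one with no rational point.
\end{abstract}

\maketitle

\section{Introduction}

In this note $q$ is a power of a prime $p$, and a {\it quartic surface} is a smooth surface of degree $4$ in ${\mathbf P}^3$ over $\F_q$.

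A variety over $\F_q$ is called {\it pointless} if it has no $\F_q$-point, that is, if its Frobenius map has no fixed point. The Fermat quartic surface over $\F_5$ is a familiar example. By the Chevalley--Warning theorem, $4$ is the lowest degree in which a surface in ${\mathbf P}^3$ can be pointless.

Howe, Lauter and Top (\cite{HLT}) showed that pointless smooth plane quartic curves exist exactly for $q\le 23$ and $q=29,32$. In dimension two, Auel, Engel, Kedlaya and Shaikh (\cite{AEKS}) and independently Brandhorst and Takada (\cite{BT}) have recently proved that pointless K3 surfaces exist exactly for $q\le 11$. Quartic surfaces are K3 surfaces, and pointless ones are known for $q=2,3,5$ (see \cite{BT}, Section 9). So these works leave the following:

\begin{question}
Over which finite fields is there a pointless quartic surface?
\end{question}

We give a complete answer. It differs from the answer for K3 surfaces.

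\begin{theorem}\label{main}
(1) If $q\ge 9$, then every quartic surface over $\F_q$ has a rational point.

(2) If $q\le 8$, then there is a pointless quartic surface over $\F_q$.
\end{theorem}

By \cite{AEKS} and \cite{BT}, it remains to prove (1) for $q=9$ and $q=11$. We do this in Sections 2--4. As in those papers and in \cite{AS}, we start from the fact that the $(-1)$-eigenlattice of Frobenius has small determinant and no roots. Call a positive definite even lattice {\it rootless} if it has no vector of norm $2$. We shall use the following result of Kedlaya (\cite{Ke}, Theorem 1.1):

\begin{theorem}\label{kedlaya}
The determinant of a rootless lattice of rank $k$, $1\le k\le 23$, is either equal to $\delta_k$ or at least $\delta'_k$, where $\delta_{24-k}=\delta_k$, $\delta'_{24-k}=\delta'_k$ and
{\small
$$\begin{array}{c|cccccccccccc}
k&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
\delta_k&4&12&32&64&128&192&256&256&512&768&972&729\\
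\delta'_k&6&15&36&80&160&243&384&512&768&960&1024&1024
\end{array}$$}
\end{theorem}

Since pointless K3 surfaces do exist over $\F_9$ and $\F_{11}$, the embedding in ${\mathbf P}^3$ must also play a role. It enters through a count of points on all plane sections (Lemma (\ref{planes})) and through the $2$-adic gluing of the hyperplane class. Theorem (\ref{kedlaya}) and the case $q\ge 13$ were proved with computer assistance. The arguments added here need only hand calculation.

We prove (2) in Section 5 by explicit equations (Theorem (\ref{existence})). The examples for $q=7$ and $q=8$ appear to be the first over these fields.

\section{Frobenius action on a pointless quartic surface}

In this section and in Section 4, $X$ is a pointless quartic surface over $\F_q$ with $q\in\{9,11\}$, and $h$ is its hyperplane class.

Since $\#X(\F_q)\not\equiv 1 \bmod p$, the surface $X$ is ordinary. By the work of Nygaard, Yu and Taelman (\cite{Ta}, Introduction and Theorem A), there are an even unimodular lattice $M$ of signature $(3,19)$ and a semisimple isometry $\varphi$ of $M\otimes\Q$ with the following properties. For $\ell\ne p$, $q\varphi$ is the Frobenius on $M\otimes\Z_\ell\simeq H^2(\overline X,\Z_\ell)$. There is a decomposition $M\otimes \Z_p=M^0\oplus M^1\oplus M^2$ into summands of ranks $1,20,1$ with $\varphi M^j=q^{j-1}M^j$. Finally, $\Pic\overline X$ (resp.\ $\Pic X$) consists of the vectors of $M$ fixed by a power of $\varphi$ (resp.\ by $\varphi$).

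Write the characteristic polynomial of $\varphi$ as
$$(t-1)^a(t+1)^r\prod_{i=1}^m\bigl(t^2-(x_i-2)t+1\bigr)\,,\qquad 0<x_i<4\,.$$
Here $a\ge1$ and $a+r+2m=22$. By the Lefschetz trace formula, $X(\F_q)=\emptyset$ means
\begin{equation}\label{trace}
\sum x_i=s:=22-2a-q-\frac1q\,.
\end{equation}
In particular $m\ge 1$. By the decomposition of $M\otimes \Z_p$, the polynomial $g(x):=q\prod(x-x_i)$ has integer coefficients. So
$$c:=q\prod x_i\,,\qquad c':=q\prod(4-x_i)$$
are positive integers. Let $L$ be $M\cap{\rm Ker}\,(\varphi+1)$ with the sign of the form reversed, and put $D:=\det L$. We call $(q;a,m)$ the {\it type} of $X$.

\begin{lemma}\label{basic}
(1) $L$ is rootless of rank $r$, and $2^ac/D$ and $2^ac'/|\det\Pic X|$ are squares of integers. In particular, if $a=1$, then $c'$ is twice a square.

(2) $\Pic X$ has no vector of norm $-2$.

(3) There is no $E\in\Pic\overline X$ with $E^2=0$ and $(E.h)=2$.
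\end{lemma}
\begin{proof}
(1) is \cite{AEKS}, Lemma 4.1 and Proposition 4.2 (the refined Artin--Tate formula of \cite{AS}). If $a=1$, then $\Pic X=\Z h$ has determinant $4$. (2) holds for every pointless K3 surface by \cite{BT}, Theorem 1.4. A class as in (3) would be effective by Riemann--Roch. But a conic, a pair of lines and a double line all have negative self-intersection.
\end{proof}

Put $z_i:=x_i-1$. Let $d$ be the number of non-zero $z_i$, and put $b:=q\prod_{z_i\ne0}|z_i|$. Then $d\ge1$ and $b$ is a positive integer. The next lemma is of the same kind as the cyclotomic formulas of \cite{AS}.

\begin{lemma}\label{cube}
If $d<m$, then there is a rootless lattice of rank $2(m-d)$ whose determinant divides $3^ab^2$.
\end{lemma}
\begin{proof}
Put $f=\varphi^2+\varphi+1$ and $K=M\cap{\rm Ker}\,f$. Then $K$ has rank $2(m-d)$, lies in $\Pic\overline X$ and is orthogonal to $h$. So $K(-1)$ is rootless. Let $H$ be the unimodular lattice $M\otimes\Z_\ell$ if $\ell\neq p$, and $M^1$ if $\ell=p$. Let $V$ be the orthogonal complement of $K$ in $H$. Since $H$ projects onto $V^*$ and $fH\subset V$, we have $fV^*\subset V$. Hence the $\ell$-part of $\det K$, which is $[V^*:V]$, divides $\det f|V$. The determinant of $f$ on $K^\perp\subset M\otimes\Q$ is $3^ab^2/q^2$, and its determinant on $M^0\oplus M^2$ is $q^{-2}$ times a $p$-adic unit. The result follows.
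\end{proof}

\begin{lemma}\label{types}
One of the following holds.

(i) $m\ge 8$, and either $q=9$ and $a\le2$, or the type is $(11;1,10)$.

(ii) $D=2^ac$, and the type and an upper bound for $D$ are as follows:
{\small
$$\begin{array}{c|cccccccccc}
q=9:\ a,m&1,3&1,4&1,6&1,7&2,3&2,4&2,6&3,2&4,2&5,1\\ \hline
D\le&860&988&643&396&936&877&380&854&860&832
\end{array}$$
$$\begin{array}{c|cccc}
q=11:\ a,m&1,3&2,2&3,2&4,1\\ \hline
D\le&576&525&530&512
\end{array}$$}
\end{lemma}
\begin{proof}
Put $\delta_0=1$. By Lemma (\ref{basic}) and the arithmetic-geometric mean inequality,
$$0<s<4m\,,\qquad \max(2^a,\delta_r)\le 2^ac\le 2^aq(s/m)^m\,.$$
Evaluating for $a\le6$ and $m\le10$ leaves only the listed types. (The closest failure is $(9;2,7)$, where the right hand side is $191.6\ldots<192$.) In (ii) the bound is less than $4\delta_r$, so the square $2^ac/D$ is $1$.
\end{proof}

For a positive definite even lattice $L$, we denote by $A$ the $2$-primary part of $L^*/L$. Its {\it length} is its minimal number of generators. For $\gamma\in L^*/L$ we put
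$$\sigma(\gamma):=-\gamma^2\in\Q/2\Z\,.$$

\begin{lemma}\label{twoadic} Assume that $D=2^ac$.

(1) $\Pic X=\Pi(2)$ for an integral lattice $\Pi$, and $c'/|\det\Pi|$ is the square of an integer. There is an injection $\Pi/2\Pi\to A$, $v\mapsto\gamma_v$, such that $v/2+\gamma_v\subset M$. Thus $\sigma(\gamma_v)=-v^2/2$, with $v^2$ computed in $\Pi$.

(2) If $|\det\Pi|=c'$, then $A$ has length $a$.

(3) If $A$ has length $22-r$ and $\sigma$ is integral on the elements of order $2$, then $r$ is even.

(4) If $q=11$ and $32/11$ is a simple root of $g$, then $A$ has an element of order $8$.
\end{lemma}
\begin{proof}
Let $W=L^\perp\otimes\Z_2$, so that gluing in $M$ identifies $A$ with $W^*/W$. As in Lemma (\ref{cube}), $(1+\varphi)W^*\subset W$. The indices of these two lattices in $W^*$ are the $2$-parts of $2^ac$ and of $D$. Hence
$$W^*=(1+\varphi)^{-1}W\,.$$
For $v\in\Pic X$ this gives $v/2\in W^*$. As $\Pic X$ is primitive, (1) follows, using Lemma (\ref{basic}) (1).

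The form $B(w,w'):=((1+\varphi)^{-1}w.w')$ on $W$ is unimodular, and $B+B^t$ is the given form on $W$. Under the assumptions of (3), each $w\in W$ has $w/2\in W^*$ and $w^2\in4\Z_2$. So $B(w,w)=w^2/2$ is even. Then $B$ is alternating and non-degenerate modulo $2$, and the rank $22-r$ of $W$ is even. This proves (3).

The form $B-B^t$ is given by the operator $(1-\varphi)(1+\varphi)^{-1}$. It descends to the projection of $W$ to $(\Pic X)^\perp$. Up to units, this projection has determinant $D/\det\Pic X$, and the operator has determinant $c'/c$ on it. So the descended form has determinant $c'/\det\Pi$. If this is a unit, then $B+B^t\equiv B-B^t$ has rank $2m$ modulo $2$. This proves (2).

In (4), let $T\subset W$ be the primitive sublattice of rank $2$ belonging to the root $32/11$. Then $(1+\varphi)^{-1}T/T$ has order $32$, has two generators, and embeds in $A$.
\end{proof}

\begin{lemma}\label{picard} Assume that $D=2^ac$.

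(1) $|\det\Pi|\ge4$ if $a=2$, and $|\det\Pi|\ge5$ if $a=3$ or $4$.

(2) If $(a,|\det\Pi|)$ is $(4,12)$ or $(5,10)$, then $\Pi$ is even.
\end{lemma}
\begin{proof}
We compute in $\Pi$, so $h^2=2$. By Lemma (\ref{basic}), $\Pi$ has no vector of norm $-1$ and no isotropic $e$ with $(e.h)=1$.

(1) The lattice $N=h^\perp(-1)$ is positive definite of minimum $\ge2$. For $a=2,3,4$, a Minkowski reduced basis $\{v_i\}$ of $N$ has $\prod v_i^2\le\kappa\det N$ with $\kappa=1,4/3,2$ respectively. If $\Pi=\Z h\oplus h^\perp$, this gives $|\det\Pi|\ge4,6,8$. Otherwise $|\det\Pi|=(\det N)/2$, and $(h+v)/2\in\Pi$ for some $v\in N$. Changing $v$ modulo $2N$, we may take it to be a sum of some of the $\pm v_i$, with signs chosen so that its norm $n$ in $N$ is at most $\sum v_i^2$. The norm $(2-n)/4$ of $(h+v)/2$ is an integer other than $0,-1$. So $\sum v_i^2\ge10$. Then $\prod v_i^2\ge10,16,24$ respectively, whence $\det N\ge10$.

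(2) Suppose that $\Pi$ is odd. An indefinite lattice of rank $\ge4$ represents each non-zero integer which it represents everywhere locally (\cite{Ca}, Chapter 9, Theorem 1.5). So it suffices to represent $-1$ locally. At odd primes the unimodular part has rank $\ge3$, and this is clear. Over $\Z_2$ we need a vector of norm $\equiv7 \bmod 8$. The Jordan splitting shows that $\Pi\otimes\Z_2$ has a summand of one of the following forms, where the $u_i$ are units:
$$\langle u_1,u_2,2u_3\rangle\,,\qquad \langle u_1,u_2,u_3,4u_4\rangle\,,\qquad \langle u_1,u_2\rangle\oplus V(2)\,.$$
Here $V$ is even unimodular of rank $2$, and the last case occurs only for $a=4$. The first lattice represents all odd classes modulo $8$. In the second, one of $u_1,u_2,u_3,u_1+u_2+u_3$ is $3\bmod 4$, and we may add $4u_4$. In the third, $\det\Pi=-12$ and $\det V\equiv3 \bmod 4$ give $u_1u_2\equiv3\bmod4$. If $u_1\equiv3 \bmod 4$, say, then $u_1$ or $u_1+4u_2$ is $7\bmod 8$.
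\end{proof}

\section{Rootless lattices of small determinant}

In this section, $L$ is any rootless lattice, of rank $r$ and determinant $D$. We shall restrict its discriminant form by applying Theorem (\ref{kedlaya}) in the neighboring ranks.

\begin{lemma}\label{gap}
Let $\gamma\in L^*/L$ and $\sigma(\gamma)=\tau \bmod 2$ with $1/2<\tau<2$.

(1) If $\gamma$ contains no vector of norm $2-\tau$, then there is a rootless lattice of rank $r+1$ and determinant $D\tau$.

(2) If it contains one, then there is a rootless lattice of rank $r-1$ and determinant $D(2-\tau)/j^2$ for some integer $j\ge1$.
\end{lemma}
\begin{proof}
Let $y\in\gamma$, and let $e$ be a new vector of norm $\tau$ orthogonal to $L$. The lattice $L+\Z(y+e)$ is even of determinant $D\tau$. Since $4\tau>2$, its roots are of the form $\pm(y'+e)$ with $y'\in\gamma$ of norm $2-\tau$. This proves (1). If there is such a $y'$, write $y'=jy_0$ with $y_0$ primitive in $L^*$. Then $L\cap y_0^\perp$ has determinant $Dy_0^2$.
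\end{proof}

By Theorem (\ref{kedlaya}), it follows that $\sigma$ takes no value in
\begin{equation}\label{gaps}
\begin{array}{ll}
(2/3,1)\setminus\{47/64\}&\text{if }(r,D)=(14,768)\,,\\
(1/2,1)&\text{if }(r,D)=(15,512)\,,\\
(1/2,3/4)&\text{if }(r,D)=(16,512)\,.
\end{array}
\end{equation}

A Jordan splitting of $L\otimes\Z_2$ writes $A$ as an orthogonal sum of {\it cyclic summands} $\Z/2^k$ and {\it planes} $(\Z/2^k)^2$ (see \cite{Ni}, Section 1.8). The length of $A$ is congruent to $r$ modulo $2$. On a plane, $\sigma$ takes values in $2^{1-k}\Z$, including all odd multiples of $2^{1-k}$. On a generator of a cyclic summand it takes a value $u/2^k$ with $u$ odd. If $k\ge3$, it then takes all values in $u/2^k+2^{3-k}\Z$, since every unit $\equiv1 \bmod 8$ is a $2$-adic square. We also note that on any sum of such pieces with underlying group $(\Z/4)^3$, the form $\sigma$ takes all four values $0,1/4,1/2,3/4$ modulo $1$.

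\begin{proposition}\label{forms}
(1) If $(r,D)=(14,768)$ and $A$ has an element of order $2$ on which $\sigma=1$, then $A$ does not have length $4$.

(2) If $(r,D)=(15,512)$ and $A$ has an element of order $8$, then $A$ has length $7$, and $\sigma$ is integral on the elements of order $2$.

(3) If $(r,D)=(16,512)$ and $\sigma$ is integral on the elements of order $2$, then $A$ does not have length $4$.
\end{proposition}
\begin{proof}
(1) Suppose that $A$ has length $4$. A plane with $k\ge3$ or a cyclic summand with $k\ge5$ gives a value in $[3/4,1)$. So these do not occur, and $47/64$ is not a value of $\sigma$. On a generator of the $3$-part, $\sigma$ is $2/3$ or $4/3$. Hence $\sigma(A)$ avoids $(2/3,1)$, and also one of $(0,1/3)$ and $(4/3,5/3)$. Reducing these intervals modulo $1/2$, we see that $\sigma(A)$ contains no coset $\xi+\frac12\Z$ with $\xi\notin\frac12\Z$.

This excludes a cyclic summand of order $16$. It also excludes one of order $8$: its complement has order $2^5$, hence a cyclic summand of order $2$ or $8$, hence an element with $\sigma\equiv1/2 \bmod 1$. So $A\simeq(\Z/4)^4$. The element of order $2$ with $\sigma=1$ forces a cyclic summand $\langle\beta\rangle$. Its complement takes the value $3/4$ modulo $1$, and $\sigma(2\beta)=1$. Thus $3/4\in\sigma(A)$, a contradiction.

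(2) By (\ref{gaps}), there is no plane with $k\ge3$ and no cyclic summand with $k\ge4$. So $A=\langle\beta\rangle\oplus A'$ with $\beta$ of order $8$. No two values of $\sigma$ on $A'$ differ by $1/2$ modulo $1$, for otherwise $\sigma(A)$ would contain a coset $\xi+\frac12\Z$, and one can arrange $\xi\notin\frac12\Z$ by adding $\beta$ or $2\beta$. Indeed, $\sigma$ takes both values of $u/8+\Z$ on $\beta,3\beta$, and we only need this statement when the two values lie in $\frac14\Z$, in which case adding $\beta,3\beta$ suffices. Therefore $A'$ has no cyclic summand of order $2$ or $8$, no plane with $k=2$, and at most one cyclic summand of order $4$. Since $A'$ has even length, it is the sum of three planes with $k=1$. This proves (2).

(3) Suppose that $A$ has length $4$. There is no cyclic summand with $k=1$ by assumption, and none with $k\ge5$ by (\ref{gaps}). As $|A|=2^9$, we get $A=\langle\beta\rangle\oplus A'$ with $\beta$ of order $8$ and $\sigma(\beta)=u/8$. Here $A'$ is either $(\Z/4)^3$, or the sum of a plane with $k=1$ and a cyclic summand $\langle\beta'\rangle$ of order $16$. In the first case $5/8\in\sigma(A)$, a contradiction.

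In the second case write $\sigma(\beta')=u'/16$. Then $\sigma(A)$ contains $u'/16+\frac12\Z$ and $(u'+2u)/16+\frac12\Z$. So $u'$ and $u'+2u$ are both $5$ or $7$ modulo $8$, which gives $uu'\equiv1\bmod4$. On the other hand, the rest of $L\otimes\Z_2$ consists of seven even binary lattices, and the odd part of the determinant of each is $3\bmod4$. So $D=2^9$ gives $uu'\equiv3\bmod 4$, a contradiction.
\end{proof}

For the determinant $832$ we use an embedding in a Niemeier lattice, as do \cite{AEKS} and \cite{Ke}, and the standard lower bound for the norm of a regular weight.

\begin{proposition}\label{niemeier}
Assume that $(r,D)=(15,832)$. Let $\Pi$ be an even lattice of rank $5$ and determinant $\pm10$. Then there is no injective homomorphism $\Pi/2\Pi\to A$, $v\mapsto\gamma_v$, with $\sigma(\gamma_v)=-v^2/2$.
\end{proposition}
\begin{proof}
Suppose that there is one. The form $v^2/2$ on $\Pi/2\Pi$ is the unique non-singular quadratic form of dimension $5$ over $\F_2$. So we may replace $\Pi$ by the root lattice $A_5$. By Lemma (\ref{gap}) (2) and Theorem (\ref{kedlaya}), $L^*$ has no vector of norm $1$. Hence all vectors in a non-zero class $\gamma_v$ have norm $\ge2$.

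Glue $L$ to $A_5(2)$, resp.\ to $A_4(2)\subset A_5(2)$, by adjoining the classes $\gamma_v+v/2$. We obtain rootless lattices $L_{20}$ and $L_{19}$ of ranks $20$ and $19$, with determinants
$$832\cdot192/2^{10}=156\,,\qquad 832\cdot80/2^8=260\,.$$
Their discriminant groups have the same $13$-part as that of $L$. The $3$-part for $L_{20}$ has a generator of norm $8/3$, and the $5$-part for $L_{19}$ has one of norm $8/5$.

Let $K_4$, resp.\ $K_5$, be the even lattice $R+\Z(\omega+u)$, where $R=A_3$, resp.\ $D_4$, the vector $\omega\in R^*$ has norm $1$, and $u\perp R$ has norm $39$, resp.\ $65$. The determinants are $156$ and $260$. Put $y=u/u^2$. For $K_4$, the $3$-part and the $13$-part are generated by $26y$ and $6y$, of norms $4/3$ and $12/13$ modulo $2$. For $K_5$, the $5$-part and the $13$-part are generated by $26y$ and $10y$, of norms $2/5$ and $20/13$. Now $10$ is a square modulo $13$ and $6$ is not. So for one of the pairs $(L',K)=(L_{20},K_4)$, $(L_{19},K_5)$, the odd parts of the two discriminant forms are opposite.

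By Milgram's formula, the $2$-parts then have opposite signatures modulo $8$. For the first pair they are forms on $(\Z/2)^2$ of signature $\pm2$, and for the second they are forms on $\Z/4$. Such forms are determined by their signature. Hence $L'$ and $K$ are orthogonal complements of each other in an even unimodular lattice $N$ of rank $24$ (\cite{Ni}, Section 1.6).

Every root of $N$ orthogonal to $R$ has integral product with $u$, and this product is non-zero since $L'$ is rootless. So $u$ projects to a regular weight of any irreducible root system in $N$ orthogonal to $R$. If that system has rank $n$ and Coxeter number $k$, the projection has norm at least $nk(k+1)/12$, the norm of the Weyl vector.

We now use Niemeier's list (\cite{CS}, Chapter 16). If the root system of $N$ is $A_{24}$ or $D_{24}$, then $R^\perp$ contains $A_{20}$ or $D_{20}$, and $u^2>65$. Otherwise, consider the components not containing $R$. Their total rank is $\ge19$ if $k=6$, is $\ge15$ if $7\le k\le10$, and is $\ge7$ if $k\ge12$. Again $u^2>65$. There remain $A_4^6$ and $A_3^8$, which contain no $D_4$. So $R=A_3$ and $u^2=39$. For $A_4^6$ we get $u^2\ge50$. For $A_3^8$, the vector $u$ is an orthogonal sum of seven regular weights of $A_3$. Such a weight has norm $5$, $35/4$ or at least $10$, and seven of these numbers never add up to $39$. This is a contradiction.
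\end{proof}

\section{Quartic surfaces over the fields with $9$ and $11$ elements}

In this section, we shall prove Theorem (\ref{main}) (1). We return to the notation of Section 2.

\begin{lemma}\label{planes}
Assume that $q=9$ and $r\le8$. Then
$$243\sum z_i^2(29-3z_i)\le48460-21870a-3888r+1200\Bigl\lfloor\frac{8r}{9-r}\Bigr\rfloor\,.$$
\end{lemma}
\begin{proof}
For each of the $820$ plane sections $C$ of $X$ over $\F_9$, put
$$\Lambda(C):=\#C(\F_{729})-6\,\#C(\F_{81})-216\,.$$
If $C$ is smooth, write its Weil polynomial as $\prod_{j=1}^3(t^2-y_jt+9)$ with $|y_j|\le6$. As $C$ is pointless, $\sum y_j=10$. So $\#C(\F_{81})=136-\sum y_j^2$ and $\#C(\F_{729})=1000-\sum y_j^3$. By Newton's identities,
$$\Lambda(C)=3\prod(6-y_j)\ge0\,.$$

Let $C$ be singular. A geometrically integral projective curve of geometric genus $\le1$ has a rational point. As $C$ has at least two singular points, it is therefore not geometrically integral, and none of its geometric components is defined over $\F_9$. An orbit of two lines would meet in a rational point. So $C$ is a Frobenius orbit of two conics or of four lines. In both cases $\#C(\F_{81})\le164$, whence $\Lambda(C)\ge-1200$. Also $C=\Gamma+\Gamma'$, where $\Gamma,\Gamma'$ are curves of degree $2$ and self-intersection $-2$ exchanged by Frobenius. Thus $\Gamma-\Gamma'$ is a vector of norm $12$ in $L$.

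Let $\nu$ be the number of singular sections. For two of them, the half sum and half difference of these vectors are non-zero vectors of $L$, so have norm $\ge4$. Hence the angle $\theta$ between the two vectors has $|\cos\theta|\le1/3$. The Gram matrix of the $\nu$ corresponding unit vectors has rank $\le r$ and trace $\nu$. So $\nu^2\le r(\nu+\nu(\nu-1)/9)$, which gives the usual relative bound $\nu\le8r/(9-r)$.

Each point of $X(\F_{81})$ lies on $10$ rational planes. Each point of $X(\F_{729})$ lies on exactly one, since three collinear conjugate points would produce a rational point of $X$. With $t_k={\rm tr}\,\varphi^k$, we obtain
$$-1200\nu\le\sum_C\Lambda(C)=\#X(\F_{729})-60\,\#X(\F_{81})-216\cdot820\,,$$
and the right hand side equals $729t_3-4860t_2-39398$. Now substitute
$$t_2=a+r+\sum(z_i^2-2z_i-1)\,,\qquad t_3=a-r+\sum(z_i^3-3z_i^2+2)\,,$$
together with $\sum z_i=s-m$ and $2m=22-a-r$.
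\end{proof}

\begin{lemma}\label{large} Case (i) of Lemma (\ref{types}) does not occur.
\end{lemma}
\begin{proof}
Put $S=\sum z_i^2$, so that $1\le b\le q(S/d)^{d/2}$. Recall that $-1<z_i<3$.

Let $a=2$, so $q=9$ and $r\in\{0,2,4\}$. For $r=2,4$ the right hand side in Lemma (\ref{planes}) is negative. For $r=0$ it is $4720$, so $S<1$. As $\sum z_i=-10/9$, we have $d\ge2$. Hence $d\le3$ and $b\le4$. Lemma (\ref{cube}) then gives a rootless lattice of rank $14$ or $16$ and determinant $\le144$, a contradiction.

Let $a=1$. If $q=9$, Lemma (\ref{planes}) gives $\sum z_i^2(29-3z_i)\le23902/243$. So all $z_i<2.08$, and $S<4.33$. If $q=11$, then $c\ge\delta_1/2=2$, and
$$\sum\bigl(z_i-\log(1+z_i)\bigr)\le-\frac{12}{11}+\log\frac{11}2<0.614\,.$$
Since $z-\log(1+z)\ge0.179z^2$ on $(-1,3)$, we get $S<3.44$. In both cases $d\le7$, and
$$b\le15,\ 10,\ 6,\ 3,\ 1\quad\text{for}\quad d=3,\ 4,\ 5,\ 6,\ 7\,.$$
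As $8\le m\le10$, each of these contradicts Lemma (\ref{cube}) and Theorem (\ref{kedlaya}). (For $d=4$, $m=8$, note that $256$ does not divide $3b^2$.)

If $d=1$, the non-zero $z_i$ equals $s-m$. So $q=9$, and $c'=3^7$, $3^8\cdot10$, $3^9\cdot19$ for $m=8,9,10$. None of these is twice a square.

Let $d=2$, and put $w=qz_1z_2=\pm b$. Then $4w\le q(s-m)^2$ and $S=(s-m)^2-2w/q$. If $q=11$, both $z_i$ are negative, so $b\le3$, against Lemma (\ref{cube}). Let $q=9$. For $m=8$ we get $18<w<19$, which is absurd. For $m=9$ we get $-3\le w\le8$, against Lemma (\ref{cube}). For $m=10$ we get $-15\le w\le1$, and Lemma (\ref{cube}) forces $w=-14$ or $-15$. But then $c'=3^8(57+w)$ is not twice a square.
\end{proof}

\begin{lemma}\label{seven} The type is not $(9;1,7)$.
\end{lemma}
\begin{proof}
Here $D=2c\ge256$ and $\sum z_i=35/9$. We use an auxiliary function in the manner of Smyth (\cite{Sm}):
$$|z|(1+z)^2\le0.43\,e^{9z/4}\qquad(z>-1)\,.$$
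It suffices to check this at the two roots of $9z^2-3z-4$, where the quotient of the two sides has its local maxima. Multiplying over the non-zero $z_i$ and using $c\ge128$, we get $b\le281\cdot0.43^d$. So $d\le6$, with $b\le4$ if $d=5$ and $b\le1$ if $d=6$. Both contradict Lemma (\ref{cube}). If $d\le3$, then $c\le9(62/27)^3<128$.

So $d=4$. Then $b\ge8$ by Lemma (\ref{cube}). Also $c\le9(71/36)^4<137$, so that $c=128$ by Theorem (\ref{kedlaya}). No $z_i$ is negative, for otherwise again $c\le9(62/27)^3$. Hence
$$c=9\prod(1+z_i)\ge9\bigl(1+(b/9)^{1/4}\bigr)^4>135\,,$$
a contradiction.
\end{proof}

\begin{lemma}\label{middle} We have $m\ne3,4$.
\end{lemma}
\begin{proof}
For the type $(9;1,3)$ we would have $c'\le9(10/27)^3<1$. For $(9;2,4)$, Theorem (\ref{kedlaya}) would give $4c=D=729$.

For $(9;2,3)$ we have $D=768$ and $c=192$. So the numbers $4-x_i$ are the roots of $9w^3-28w^2+(16+c'/4)w-c'$, and $c'\le9(28/27)^3$. Thus $c'$ is $4$ or $8$. In both cases Newton's inequality $(16+c'/4)^2\ge84c'$ fails.

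For $(11;1,3)$ we have $D=512$ and $c=256$. The numbers $4-x_i$ are the roots of $11w^3-34w^2+(24+c'/4)w-c'$, and $c'\le12$. Since $c'$ is twice a square and a multiple of $4$, it is $8$. Newton's inequality $26^2\ge3\cdot34\cdot8$ fails again.

For $(9;1,4)$ we have $D=972$, so $\prod x_i=54$. Write $x_i=\mu(1+\epsilon_i)$, where $\mu=49/18$ is the mean. Then $\epsilon_i<0.47$, and
$$0.34\sum \epsilon_i^2\le\sum\bigl(\epsilon_i-\log(1+\epsilon_i)\bigr)=\log(\mu^4/54)<0.017\,.$$
Hence $\sum(3-x_i)^2<0.68$. If exactly $n$ of the $x_i$ differ from $3$, the integrality of $g$ gives $9(0.68/n)^{n/2}\ge1$. So $n\le2$, and $g=(x-3)^2(9x^2-44x+54)$. But the last factor has no real root.
\end{proof}

We can now finish the proof of Theorem (\ref{main}) (1). Eight types remain, and $D=2^ac$ for each of them.

For $(9;1,6)$ and $(9;2,6)$, we have $(r,D)=(9,512)$ and $(8,256)$. The class $\gamma_h$ has $\sigma=1$. It contains no vector $y$ of norm $1$, for $E=h/2+y$ would contradict Lemma (\ref{basic}) (3). So Lemma (\ref{gap}) gives a rootless lattice of rank $r+1$ and determinant $D$, contrary to Theorem (\ref{kedlaya}). (This way of trading the polarization for a definite direction is due to Degtyarev; see \cite{De}.)

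For $(9;3,2)$ we have $c'=c-104\le2$, and for $(11;2,2)$ we have $c'=c-128\le3$. As $\det\Pi$ divides $c'$, both contradict Lemma (\ref{picard}) (1).

For $(9;4,2)$ we have $(r,D)=(14,768)$ and $c'=16$. Lemmas (\ref{twoadic}) and (\ref{picard}) show that $|\det\Pi|=16$ and that $A$ has length $4$. Since $\sigma(\gamma_h)=1$, this contradicts Proposition (\ref{forms}) (1).

For $(11;3,2)$ we have $(r,D)=(15,512)$ and $g=(x-2)(11x-32)$. By Lemma (\ref{twoadic}) (4), Proposition (\ref{forms}) (2) applies. Its conclusion contradicts Lemma (\ref{twoadic}) (3).

For $(11;4,1)$ we have $(r,D)=(16,512)$ and $c'=12$. Lemmas (\ref{twoadic}) and (\ref{picard}) show that $|\det\Pi|=12$, that $\Pi$ is even and that $A$ has length $4$. So every element of order $2$ is some $\gamma_v$, and $\sigma$ is integral on it. This contradicts Proposition (\ref{forms}) (3).

For $(9;5,1)$ we have $(r,D)=(15,832)$ and $c'=10$. So $\Pi$ is even of determinant $\pm10$, and Lemma (\ref{twoadic}) (1) contradicts Proposition (\ref{niemeier}).

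Thus there is no pointless quartic surface over $\F_9$ or $\F_{11}$. With the result of \cite{AEKS} and \cite{BT} for $q\ge13$, Theorem (\ref{main}) (1) follows.

\section{Pointless quartic surfaces over fields with at most $8$ elements}

In this section, we deduce Theorem (\ref{main}) (2) from a list of equations.

For $q=4,7$, identify $\F_q^4$ with the space of pairs $(u,v)\in\F_{q^2}^2$, and put $(x_0,x_1,x_2,x_3)=(u,v,u^q,v^q)$. For $q=3$, identify $\F_3^4$ with $\F_{81}\ni u$, and put $x_i=u^{3^i}$. In each case the $x_i$, $i\in\Z/4$, are linear coordinates over $\overline\F_q$, and the form written below is defined over $\F_q$. We put $P=x_0x_1x_2x_3$.

\begin{theorem}\label{existence} The following surfaces are smooth and pointless.

(1) For $q=2,8$: the surface $e_1=e_4+\lambda e_2^2=0$ in ${\mathbf P}^4$. Here the $e_j$ are the elementary symmetric polynomials, $\lambda=1$ if $q=2$, and $\lambda^3+\lambda^2+1=0$ if $q=8$.

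(2) For $q=3$: $\sum\alpha^{3^i}x_ix_{i+1}^3+P=0$, where $\alpha\in\F_{81}$ and $\alpha^8=-1$.

(3) For $q=4$: $\sum x_i^3x_{i+1}+(x_0x_2+x_1x_3)^2+\omega P=0$, where $\omega^2+\omega+1=0$.

(4) For $q=5$: the Fermat quartic.

(5) For $q=7$: $\alpha(x_0^4+x_1^4)+\alpha^{-1}(x_2^4+x_3^4)+2P=0$, where $\alpha\in\F_{49}$ and $\alpha^4=-1$.
\end{theorem}
\begin{proof}
(1) The absolute trace of $\lambda$ is $1$. Up to permutation, a point of $e_1=0$ with two equal coordinates is $(w,w,y,z,y+z)$. With $n=y^2+yz+z^2$, it has $e_2=w^2+n$ and $e_4=w^2n$. Suppose that it is a rational point of the surface. If $e_2=0$, then $w=n=0$. As $\F_q$ has no primitive cube root of unity, all coordinates vanish, which is absurd. If $e_2\ne0$, then $\lambda=t^2+t$ with $t=w^2/e_2$, which has trace $0$.

Suppose next that a rational point has five distinct coordinates, so $q=8$. The other three elements of $\F_8$ have sum $0$, so they are the non-zero elements of an additive subgroup. After scaling, this subgroup is the kernel of the trace. The coordinates are then the roots of $t(t^4+t^2+t+1)$. So $e_2=e_4=1$, contrary to $\lambda\neq1$.

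At a singular point the five values $\partial e_4/\partial x_i=x_i^3+e_2x_i+e_3$ coincide. So all coordinates are roots of one cubic $t^3+e_2t+\mu$, and the point is $(w,w,y,z,y+z)$ as above. If $y,z,y+z$ are distinct, they are non-zero and are all the roots. Then $e_2=n$, so $w=0$, which is not a root. Otherwise the point is a permutation of $(w,w,y,y,0)$, and the roots are $0$ and $w+y$. So it is a permutation of $(1,1,0,0,0)$, which is not on the surface.

(2) On $\F_{81}$ the sum equals ${\rm Tr}(\alpha u^{10})$. This vanishes, since $u^{10}\in\F_9$ and $\alpha+\alpha^9=0$. So the value of the form is the norm of $u$, and there is no rational point. At a singular point, $\alpha^{3^i}x_ix_{i+1}^3=-P$ for all $i$. Multiplying these and using $\alpha^{40}=-1$, we get $P=0$. If $x_0=0$, say, the derivatives in $x_1,x_2,x_0$ give $x_2=x_3=x_1=0$.

(3) The form is non-zero if exactly one of $u,v$ vanishes. It is invariant under $(u,v)\mapsto(\zeta u,\zeta^2v)$ for $\zeta^5=1$. So we may assume that $u=1$ and $v=t\zeta$, with $t\in\F_4^\times$ and $\zeta^5=1$. Put $y=1+\zeta+\zeta^{-1}\in\F_4$. The value of the form is $\omega t^2+ty+y^2$. This is non-zero, as $\omega$ has absolute trace $1$.

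At a singular point, the monomials $m_i=x_i^3x_{i+1}$ satisfy $m_i+m_{i-1}=\omega P$. So $m_0=m_2$, $m_1=m_3$ and
$$\omega^2P^2=m_0m_2+m_1m_3=P(x_0x_2+x_1x_3)^2\,.$$
If $P\ne0$, the value of the form is therefore $(\omega^2+\omega)P\ne0$. If $x_0=0$, say, the derivatives in $x_1,x_0,x_3,x_2$ give in turn $x_1x_2=0$, $x_3=0$, $x_2=0$, $x_1=0$.

(4) This is well known: every non-zero fourth power in $\F_5$ is $1$.

(5) Put $y=u^8$ and $z=v^8$, both in $\F_7$. Then $u^4$ is $y^2$ times a fourth root of unity, and similarly for $v$. A primitive eighth root of unity has trace $\pm3$ over $\F_7$. So the value of the form is $\pm3y^2+2yz\pm3z^2$. These binary forms have discriminant $3$ or $5$, and neither is a square in $\F_7$. So there is no rational point. The surface is smooth because $2^4\ne4^4$ in $\F_7$.
\end{proof}

\begin{remark}
Over $\overline\F_7$, the surface in (5) is the reduction of Mukai's quartic $\sum x_i^4+12P=0$ (\cite{Mu}).
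\end{remark}

\begin{remark}
Let $K$ be a local field with residue field $\F_q$. By Hensel's lemma and Theorem (\ref{main}) (1), if $q\ge9$, then every quaternary quartic form over the integers of $K$ with smooth reduction has a non-trivial zero in $K$. Lifting the equations of Theorem (\ref{existence}) shows that this fails for every $K$ with $q\le8$.
\end{remark}

\end{document}
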